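\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
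\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Generic initial ideals of primes]{Generic initial ideals of primes: multiplicities, monomial orders, and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caminata, Cid-Ruiz and Conca proved that the multigraded generic initial ideal of a prime has a Cohen-Macaulay radical.
We show that for lexicographic orders all multiplicities can be kept: the intersection of the minimal primary components is Cohen-Macaulay.
We compute these components, and we prove that the property characterizes lexicographic orders once a projective plane is adjoined.
We also extend the theorem on the radical to all flag varieties in any characteristic, and we show that the version with multiplicities fails for the Grassmannian of lines in $\PP^3$.
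\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A subvariety of a product of projective spaces degenerates to a Borel-fixed monomial scheme, and the multiplicities of the components of that scheme are the multidegrees of the subvariety.
We ask to what extent irreducibility forces such a degeneration to be Cohen-Macaulay.
We study two aspects of this question: the non-reduced structure of the degeneration, and the passage to an arbitrary flag variety.

\subsection{Multiplicities}
Let $\kk$ be an infinite field and $S=\kk[x_{i,j}\mid 1\le i\le p,\ 0\le j\le m_i]$ be the $\NN^p$-graded coordinate ring of $\PP^{m_1}\times\cdots\times\PP^{m_p}$.
Let $P\subset S$ be a homogeneous prime ideal and $\gin_>(P)$ be its multigraded generic initial ideal.
The following results are the closest to ours.
\begin{itemize}
\item Kalkbrener and Sturmfels \cite{KS} showed that $\sqrt{\gin_>(P)}$, like the radical of any initial ideal of $P$, is equidimensional and connected in codimension one.
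\item Brion \cite{Brion} showed that a variety whose nonzero multidegrees all equal $1$ has a reduced Cohen-Macaulay degeneration. See \cite{CCMM,EFL} for later work on this multiplicity-free case.
\item Caminata, Cid-Ruiz and Conca \cite[Theorem A]{CCC} showed that $\sqrt{\gin_>(P)}$ is always Cohen-Macaulay. Their proof rests on the theorem of \cite{CCLMZ} that the positive multidegrees are supported on a discrete polymatroid.
\end{itemize}
The radical does not depend on the order $>$, and it forgets the values of the multidegrees.
On the other hand, $\gin_>(P)$ itself cannot be Cohen-Macaulay unless $S/P$ is.
Write $I^{\tp}$ for the intersection of the minimal primary components of an ideal $I$.
Every Cohen-Macaulay ideal between $\gin_>(P)$ and its radical contains $\gin_>(P)^{\tp}$, so the latter is the smallest possible candidate.
Our first result says that this candidate works.

\begin{headthm}[Theorem \ref{thm_lex}]\label{thmA}
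If $>$ is a lexicographic order, then $\gin_>(P)^{\tp}$ is a Cohen-Macaulay ideal.
Moreover, each of its primary components is generated by powers of variables, and the exponents are the degrees in a tower of field extensions.
\end{headthm}

Taking radicals recovers \cite[Theorem A]{CCC} for every monomial order (Corollary \ref{cor_radical}).
The proof does not use polymatroids, and it gives an explicit lower bound for the Hilbert function of $S/P$ (Corollary \ref{cor_Hilb}).
Its last step is a version with multiplicities of the lexicographic shelling of a matroid complex (see \cite{Bjorner}).

One would like Theorem \ref{thmA} to hold for every monomial order, as it trivially does when $p=1$.
This is false, in particular for the reverse lexicographic order (Example \ref{ex_revlex}).
In fact, one extra factor $\PP^2$ detects every order that is not lexicographic.

\begin{headthm}[Theorems \ref{thm_lex} and \ref{thm_nonlex}]\label{thmB}
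Let $>$ be a monomial order on $S$.
Extend it to the $\NN^{p+1}$-graded ring $T=S[y_0,y_1,y_2]$ by comparing the $S$-parts first and breaking ties lexicographically.
The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $T/\gin_>(P)^{\tp}$ is Cohen-Macaulay for every homogeneous prime $P\subset T$.
\item $T/\gin_>(P)^{\tp}$ satisfies Serre's condition $(S_2)$ for every homogeneous prime $P\subset T$.
\item On monomials of $S$ of equal multidegree, $>$ agrees with a lexicographic order.
\end{enumerate}
\end{headthm}

We do not classify the good orders on a fixed ring $S$ without the extra factor.

\subsection{Flag varieties}
Now let $\kk$ be algebraically closed, of any characteristic, and let $G/H$ be a flag variety.
For an irreducible closed subvariety $X\subset G/H$, let $\Sigma(X)$ be the reduced union of the Schubert varieties that occur with nonzero coefficient in the class $[X]$.
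This is the support of every Borel-fixed degeneration of $X$.
In a product of projective spaces it is defined by $\sqrt{\gin_>(P)}$.

\begin{headthm}[Theorem \ref{thm_flag}]\label{thmC}
The scheme $\Sigma(X)$ is Cohen-Macaulay, and it is arithmetically Cohen-Macaulay in the embedding given by any ample line bundle on $G/H$.
\end{headthm}

This was known for multiplicity-free $X$ \cite{Brion} and for products of projective spaces \cite{CCC}.
It gives a necessary condition for a class to be represented by an irreducible subvariety, a problem raised in \cite{Brion}.
The descending induction in our proof is due to Brion.
A related principle was recently proved by Defant \cite{Defant}, confirming a conjecture of Escobar, Klein and Weigandt: an intersection of matrix Schubert varieties is Cohen-Macaulay if all its images under the $0$-Hecke action are equidimensional.
Our contribution is to run the induction on $\Sigma(X)$ instead of $X$, which removes any condition on the coefficients.

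Theorems \ref{thmA} and \ref{thmC} have no common generalization.
In characteristic different from $2$, the Grassmannian of lines in $\PP^3$ contains an irreducible surface whose class is not represented by any Borel-fixed Cohen-Macaulay subscheme (Proposition \ref{prop_grass}).

\subsection*{Outline}
Section \ref{sect_prelim} fixes notation and describes generic coordinates.
Theorem \ref{thmA} is proved in Section \ref{sect_lex}, and Theorem \ref{thmB} is completed in Section \ref{sect_nonlex}.
Section \ref{sect_flag} treats flag varieties and is independent of the others.

\section{Preliminaries}\label{sect_prelim}

\begin{setup}\label{setup_S}
Let $\kk$ be an infinite field and $S=\kk[x_{i,j}\mid 1\le i\le p,\ 0\le j\le m_i]$, with $\deg(x_{i,j})=\mathbf e_i\in\NN^p$.
Homogeneous always means $\NN^p$-homogeneous.
Let $V$ be the set of variables, and call $V_i=\{x_{i,0},\ldots,x_{i,m_i}\}$ the $i$-th \emph{block}.
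All monomial orders satisfy $x_{i,0}<\cdots<x_{i,m_i}$; this numbering is opposite to that of \cite{CCC}.
The group $G=\prod_i\mathrm{GL}_{m_i+1}$ acts on $S$, and $\gin_>(I)=\init_>(g(I))$ for general $g\in G$.
Let $P\subset S$ be a homogeneous prime ideal and $r=\dim(S/P)$.
\end{setup}

A subset $F\subset V$ is \emph{initial} if, together with any variable, it contains all smaller variables of the same block.
Let $\pp_F$ be the ideal generated by $V\setminus F$.

\begin{remark}\label{rem_facts}
We use the following standard facts.
\begin{enumerate}[\rm (i)]
\item Every minimal prime of $\gin_>(P)$ is of the form $\pp_F$ with $F$ initial \cite[Lemmas 3.1, 3.2]{CDG} and $|F|=r$ \cite{KS}.
\item For $F$ initial with $|F|=r$, the length $e_F$ of $(S/\gin_>(P))_{\pp_F}$ does not depend on $>$.
Indeed, by the associativity formula \cite[Theorem 8.53]{MS}, it is the coefficient of $\prod_i t_i^{|V_i\setminus F|}$ in the multidegree polynomial of $S/P$.
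\item If $\pp_F$ is a minimal prime of a monomial ideal $I$, then the $\pp_F$-primary component of $I$ is obtained by setting the variables of $F$ equal to $1$.
\end{enumerate}
\end{remark}

\begin{notation}\label{nota_generic}
Let $\gamma$ be a $p$-tuple of square matrices of indeterminates, of sizes $m_i+1$, and let $\LL$ be the field generated over $\kk$ by their entries.
Put $S_\LL=S\otimes_\kk\LL$ and $\widetilde P=\gamma(PS_\LL)$.
This ideal is prime because $\LL$ is purely transcendental over $\kk$.
Since $\gamma$ is the generic point of $G$, we have $\init_>(\widetilde P)=\gin_>(P)S_\LL$ for every order $>$.

Let $K=\Quot(S_\LL/\widetilde P)$.
For $A\subset V$, let $\LL(A)\subset K$ be the subfield generated by the classes of the variables in $A$.
Call $A$ \emph{independent} if $\widetilde P\cap\LL[A]=0$.
Let $\BB$ be the collection of initial independent sets of cardinality $r$; these are transcendence bases of $K$ over $\LL$.
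\end{notation}

\begin{lemma}\label{lem_symmetry}
The following statements hold:
\begin{enumerate}[\rm (i)]
\item $\init_>(h(\widetilde P))=\gin_>(P)S_\LL$ for every $h\in G(\kk)$.
\item If $C\subset V$ and $w,w'\notin C$ lie in the same block, then $C\cup\{w\}$ is independent if and only if $C\cup\{w'\}$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
The entries of $h\gamma$ are obtained from those of $\gamma$ by an invertible $\kk$-linear substitution.
Hence there is a $\kk$-automorphism $\sigma$ of $\LL$ with $h(\widetilde P)=\sigma(\widetilde P)$, where $\sigma$ acts on coefficients.
Such a $\sigma$ changes neither initial ideals nor independent sets.
This gives (i), and (ii) follows by taking for $h$ the transposition of $w$ and $w'$.
\end{proof}

The next lemma is the familiar interpretation of multidegrees as degrees of generic projections (the \emph{base degrees} of \cite{Rosen}).

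\begin{lemma}\label{lem_length}
Let $F$ be initial with $|F|=r$.
Then $e_F=[K:\LL(F)]$ if $F\in\BB$, and $e_F=0$ otherwise.
\end{lemma}
\begin{proof}
Since $F$ is initial, Setup \ref{setup_S} allows a lexicographic order in which the variables of $F$ are the smallest ones.
By Remark \ref{rem_facts}(ii) we may use this order to compute $e_F$.
Let $E=\Quot(\LL[F])$.
Setting the variables of $F$ equal to $1$ in $\init(\widetilde P)$ gives the initial ideal of $\widetilde P\,E[V\setminus F]$.
Therefore $e_F=\dim_E\big((S_\LL/\widetilde P)\otimes_{\LL[F]}E\big)$.
This tensor product is $K$ if $F$ is independent, and zero otherwise.
\end{proof}

\section{Lexicographic orders}\label{sect_lex}

In this section we compute the minimal primary components of $\gin_>(P)$ for a lexicographic order, and then we filter their intersection by complete intersections.

\begin{setup}\label{setup_lex}
Assume Setup \ref{setup_S} and Notation \ref{nota_generic}, and let $>$ be a lexicographic order.
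The blocks may be interleaved in any way.
For $z\in V$, write $V_{<z}$ and $V_{\le z}$ for the sets of variables that are $<z$ and $\le z$.
For $F\in\BB$ and $z\in V\setminus F$, put
$$
\delta_F(z)=\big[\LL(F\cup V_{\le z}):\LL(F\cup V_{<z})\big]
\qquad\text{and}\qquad
Q_F=\big(z^{\delta_F(z)}\mid z\in V\setminus F\big)\subset S.
$$
\end{setup}

\begin{theorem}\label{thm_lex}
Assume Setup \ref{setup_lex}. Then:
\begin{enumerate}[\rm (i)]
\item The minimal primary components of $\gin_>(P)$ are the ideals $Q_F$ with $F\in\BB$.
\item $S/\gin_>(P)^{\tp}$ has a finite filtration whose factors are shifts of the complete intersections $S/Q_F$, one for each $F\in\BB$. In particular, it is Cohen-Macaulay.
\end{enumerate}
\end{theorem}

The proof needs two lemmas.
The first one says that, in generic coordinates, the variables of $F$ that are larger than $z$ do not disturb the leading term of the minimal polynomial of $z$.

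\begin{lemma}\label{lem_minpoly}
Let $F\in\BB$ and $z\notin F$.
Then $z^{\delta_F(z)}\nu\in\gin_>(P)$ for some monomial $\nu$ in the variables of $F$.
\end{lemma}
\begin{proof}
Put $\delta=\delta_F(z)$.
As $K$ is algebraic over $\LL(F)$, we have $\LL(F\cup V_{<z})=\LL(F)[V_{<z}]$.
Clearing denominators in the minimal polynomial of $z$ over this field gives an element
$$
f=c_\delta z^\delta+\cdots+c_1z+c_0\in\widetilde P
\qquad\text{with}\quad 0\ne c_\delta\in\LL[F]\quad\text{and}\quad c_j\in\LL[F\cup V_{<z}].
$$
After passing to a suitable homogeneous component, we may assume that $f$ is homogeneous, say of degree $(d_1,\ldots,d_p)$.

Let $\Lambda$ be the set of indices $i$ such that $F\cap V_i$ contains a variable larger than $z$, and let $u_i=\max(F\cap V_i)$ for $i\in\Lambda$.
Because $F$ is initial, the block of $z$ is not indexed by $\Lambda$, and for $i\in\Lambda$ all variables of $V_i$ occurring in $f$ belong to $F$.
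The variables of the remaining blocks that occur in $f$ are $\le z$.

Define $h\in G(\kk)$ by $h(x)=x+\lambda_xu_i$ for $i\in\Lambda$ and $x\in V_i$ with $x<u_i$, and let $h$ fix all other variables.
Put $u=\prod_{i\in\Lambda}u_i^{d_i}$.
The terms of $h(f)$ divisible by $u$ add up to $u\bar f$, where the bar denotes the substitution $x\mapsto\lambda_x$, $u_i\mapsto1$.
Since $c_\delta$ is homogeneous and $\kk$ is infinite, we can choose the scalars $\lambda_x\in\kk$ so that $\bar c_\delta\ne0$.
The largest variable occurring in $\bar f$ is $z$, so $\init_>(u\bar f)=u\,z^\delta\init_>(\bar c_\delta)$.

Let $\mu$ be a monomial of $h(f)$ not divisible by $u$, and let $u_i$ be the largest of the variables $u_j$, $j\in\Lambda$, whose exponent in $\mu$ is less than $d_j$.
Any variable larger than $u_i$ that occurs in $h(f)$ lies in a block $j\in\Lambda$ with $u_j>u_i$.
In such a block, both $\mu$ and $\init_>(u\bar f)$ equal $u_j^{d_j}$.
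So the two monomials first differ at $u_i$, and $\mu<\init_>(u\bar f)$.
We conclude that $\init_>(h(f))=u\,z^\delta\init_>(\bar c_\delta)$, and Lemma \ref{lem_symmetry}(i) finishes the proof.
\end{proof}

We order $\BB$ totally by declaring $F'\prec F$ if the largest element of the symmetric difference $F\triangle F'$ belongs to $F$.
Put
$$
R(F)=\{\max(F\triangle F')\mid F'\in\BB,\ F'\prec F\}\subset F.
$$
If $F'\prec F$ and $y=\max(F\triangle F')$, then $F'\cup V_{<y}=(F\setminus\{y\})\cup V_{<y}$.
Hence the number $\delta_{F'}(y)$ depends only on $F$ and $y$, and we denote it by $\epsilon_F(y)$.
Set
$$
\mu_F=\prod_{y\in R(F)}y^{\epsilon_F(y)}.
$$
The second lemma is an exchange property that controls the exponents.

\begin{lemma}\label{lem_exchange}
For every $F\in\BB$ and $y\in R(F)$, there is $F''\in\BB$ with $F''\prec F$ and
$$
Q_{F''}\subset Q_F+\big(y^{\epsilon_F(y)}\big).
$$
\end{lemma}
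\begin{proof}
Choose $F'\prec F$ with $y=\max(F\triangle F')$, and put $C=F\setminus\{y\}$.
If $F$ contained a larger variable from the block of $y$, then that variable would lie in $F'$, forcing $y\in F'$.
Thus $C$ is initial.

The element $y$ is transcendental over $\LL(C)$, but algebraic over $\LL(F')\subset\LL(C\cup V_{<y})$.
So the smallest variable $w$ that is transcendental over $\LL(C)$ satisfies $w<y$.
By Lemma \ref{lem_symmetry}(ii), $w$ is the smallest variable of its block outside $C$.
Therefore $F''=C\cup\{w\}$ belongs to $\BB$.
We have $F''\prec F$ and $\delta_{F''}(y)=\epsilon_F(y)$.

It remains to show that $\delta_{F''}(z)\ge\delta_F(z)$ for all $z\notin F\cup\{w\}$.
If $z>w$, this follows from the inclusion $\LL(F''\cup V_{<z})\subset\LL(F\cup V_{<z})$.
If $z<w$, put $E=\LL(C\cup V_{<z})$.
By the choice of $w$, the field $E(z)$ is algebraic over $\LL(C)$, so $w$ is transcendental over $E(z)$.
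Hence
$$
\delta_{F''}(z)=[E(w,z):E(w)]=[E(z):E]\ \ge\ [E(y,z):E(y)]=\delta_F(z).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lex}]
(i) By Remark \ref{rem_facts}(i) and Lemma \ref{lem_length}, the minimal primes of $\gin_>(P)$ are the $\pp_F$ with $F\in\BB$, and the $\pp_F$-primary component has length $[K:\LL(F)]$.
This component contains $Q_F$ by Lemma \ref{lem_minpoly}.
The $\pp_F$-primary ideal $Q_F$ has length $\prod_{z\notin F}\delta_F(z)=[K:\LL(F)]$, so the two ideals coincide.

(ii) Put $J_F=\bigcap_{F'\prec F}Q_{F'}$, with $J_F=S$ for the first element of $\BB$.
We claim that
$$
Q_F+J_F=Q_F+(\mu_F).
$$
If $F'\prec F$ and $y=\max(F\triangle F')$, then $y^{\epsilon_F(y)}\in Q_{F'}$.
Thus $\mu_F\in J_F$, which gives one inclusion.
For the other one, Lemma \ref{lem_exchange} and the distributivity of monomial ideals yield
$$
Q_F+J_F\ \subset\bigcap_{y\in R(F)}\Big(Q_F+\big(y^{\epsilon_F(y)}\big)\Big)=Q_F+(\mu_F).
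$$
The monomial $\mu_F$ involves only variables of $F$, so it is a non-zero-divisor modulo $Q_F$.
Consequently,
$$
J_F/(J_F\cap Q_F)\ \cong\ \big(Q_F+(\mu_F)\big)/Q_F\ \cong\ (S/Q_F)(-\deg\mu_F).
$$
These are the factors of a descending chain of ideals from $S$ to $\gin_>(P)^{\tp}$.
All of them are Cohen-Macaulay of dimension $r$, and therefore so is $S/\gin_>(P)^{\tp}$.
\end{proof}

\begin{corollary}[{\cite[Theorem A]{CCC}}]\label{cor_radical}
The ideal $\sqrt{\gin_>(P)}$ is Cohen-Macaulay for every monomial order $>$.
\end{corollary}
\begin{proof}
By Remark \ref{rem_facts}, the radical is independent of the order.
Now apply Theorem \ref{thm_lex} and the fact that the radical of a Cohen-Macaulay monomial ideal is Cohen-Macaulay \cite{HTT}.
\end{proof}

\begin{corollary}\label{cor_Hilb}
Assume Setup \ref{setup_lex}. There is a coefficient-wise inequality
$$
\mathrm{Hilb}_{S/P}(\ttt)\ \ge\ \sum_{F\in\BB}\ttt^{\deg\mu_F}\,
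\frac{\prod_{z\notin F}\big(1-\ttt^{\delta_F(z)\deg z}\big)}{\prod_{z\in V}\big(1-\ttt^{\deg z}\big)}.
$$
Equality holds if and only if $\gin_>(P)$ has no embedded primes, and then $S/P$ is Cohen-Macaulay.
\end{corollary}
\begin{proof}
The two sides are the Hilbert series of $S/\gin_>(P)$ and of $S/\gin_>(P)^{\tp}$.
If they agree, then $S/\gin_>(P)$ is Cohen-Macaulay, and so is $S/P$.
\end{proof}

\begin{example}\label{ex_graph}
Let $\operatorname{char}\kk=0$, and let $P\subset\kk[x_0,x_1,x_2][y_0,y_1,y_2]$ define the graph of the map $\PP^2\to\PP^2$ given by three general forms of degree $d$.
The multidegrees are $1$, $d$ and $d^2$.
For the lexicographic order with $x_2>x_1>x_0>y_2>y_1>y_0$, we get
$$
\gin_>(P)^{\tp}=(y_1,y_2)\cap(x_2,y_2^d)\cap(x_2,x_1^{d^2})=(x_2y_1,\ x_2y_2,\ x_1^{d^2}y_2^d).
$$
\end{example}

\section{Non-lexicographic orders}\label{sect_nonlex}

Here we prove the implication (ii) $\Rightarrow$ (iii) of Theorem \ref{thmB}.
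The implication (i) $\Rightarrow$ (ii) is clear.
The implication (iii) $\Rightarrow$ (i) follows from Theorem \ref{thm_lex}, because initial ideals of homogeneous ideals only involve comparisons between monomials of equal multidegree.

\begin{setup}\label{setup_nonlex}
Let $S$ be as in Setup \ref{setup_S}, and let $>$ be a monomial order on $S$ that does not agree with any lexicographic order on monomials of equal multidegree.
Let $T=S[y_0,y_1,y_2]$ with $\deg(y_j)=\mathbf e_{p+1}$.
Extend $>$ to $T$ by comparing the $S$-parts first and breaking ties by any monomial order with $y_0<y_1<y_2$.
We also extend $>$ to Laurent monomials.
\end{setup}

\begin{theorem}\label{thm_nonlex}
Assume Setup \ref{setup_nonlex}.
Then there is a homogeneous prime $P\subset T$ such that $T/\gin_>(P)^{\tp}$ does not satisfy $(S_2)$.
\end{theorem}

We first reduce to a ring with few variables.

\begin{lemma}\label{lem_two_cases}
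There is an integer $e$ such that $1<v<w<v^e$, where $v$ and $w$ are given by one of the following:
\begin{enumerate}[\rm (I)]
\item $v=a_1/a_0$ and $w=a_2/a_0$, for three consecutive variables $a_0<a_1<a_2$ of a block of $S$.
\item $v=a_1/a_0$ and $w=b_1/b_0$, for pairs of consecutive variables $a_0<a_1$ and $b_0<b_1$ from two different blocks of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the fractions $x_{i,j}/x_{i,0}$ with $j\ge1$ as $z_1<\cdots<z_N$.
They form a basis of the group of Laurent monomials of degree zero.
Write $\alpha\ll\beta$ if $\alpha^n<\beta$ for all $n\ge1$.
If $z_1\ll\cdots\ll z_N$, then monomials of equal multidegree are compared lexicographically, contrary to our assumption.
So there is a least $l$ such that $z_{l+1}<z_l^n$ for some $n\ge2$.

If $z_l$ and $z_{l+1}$ come from the same block, let $a_1,a_2$ be their numerators and $a_0$ be the predecessor of $a_1$.
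Otherwise, let $a_1,b_1$ be their numerators and $a_0,b_0$ be the respective predecessors.
In both cases $v=z_l/\zeta$ and $w=z_{l+1}/\zeta'$ with $\zeta,\zeta'\in\{1,z_1,\ldots,z_{l-1}\}$, so that $\zeta,\zeta'\ll z_l$.
Hence $v$ and $w$ are smaller than $z_l^n$, while $v^{n+1}$ and $w^{n+1}$ are larger than $z_l^n$.
Take $e=n+1$ and, in case (II), interchange the two pairs if necessary.
\end{proof}

Let $T_0\subset T$ be the subring generated by $y_0,y_1,y_2$ and the three or four variables of Lemma \ref{lem_two_cases}.
Split each block into a lower, a middle and an upper layer, where the middle layer consists of the variables of $T_0$.
If a block has no variable in $T_0$, all of it is declared to be lower.
Let $\mathfrak a\subset T$ be generated by the upper layers.

\begin{lemma}\label{lem_transport}
For a homogeneous ideal $I\subset T_0$, we have $\gin_>(IT+\mathfrak a)=\gin_>(I)T+\mathfrak a$.
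\end{lemma}
\begin{proof}
By the block LU decomposition, a general change of coordinates factors as $b\circ h$ with the following properties.
The map $b$ adds to each variable a combination of variables from lower layers.
The map $h$ sends each variable to a combination of variables from the same or higher layers, and its middle diagonal part $g_0$ is general.
Now $b$ preserves initial monomials, and $h(IT+\mathfrak a)=g_0(I)T+\mathfrak a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nonlex}]
If $P\subset T_0$ is prime, then so is $PT+\mathfrak a$.
By Lemma \ref{lem_transport}, it thus suffices to find a suitable prime $P\subset T_0$.

Put $Z=\PP^2$ and $\kappa=1$ in case (I), and $Z=\PP^1\times\PP^1$ and $\kappa=2$ in case (II).
Then $v,w$ are affine coordinates on $Z$.
Fix $d>e$, and let $q=(q_0,q_1,q_2)$ be general forms on $Z$ of degree $d$, respectively $(d,d)$.
Since the corresponding line bundle is very ample, $q$ defines a finite morphism $Z\to\PP^2$ with the following properties over $\overline\kk$:
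\begin{enumerate}[\rm (a)]
\item A general fiber consists of $\kappa d^2$ distinct points. They lie on an irreducible curve in the affine $(v,w)$-plane whose degree is between $d$ and $\kappa d$.
\item The line $a_0=0$, and in case (II) also the line $b_0=0$, maps birationally onto a curve of degree $d$ that does not contain $(0:0:1)$.
\end{enumerate}
Let $P\subset T_0$ be the prime ideal of the graph of $q$.
A general change of coordinates replaces $q$ by another general triple, so we may assume that $\gin_>(P)=\init_>(P)$.

From now on we omit the variables $a_0,b_0$ from monomials and write $v,w$ for the other two variables of $Z$.
The multidegrees of the graph show that the minimal primary components of $\gin_>(P)$ are $Q_{vw}$, $Q_{y_1y_2}$, $Q_{vy_1}$ and, in case (II), $Q_{wy_1}$.
Here the subscripts list the variables, other than $a_0,b_0,y_0$, that lie outside the associated prime.
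The components $Q_{vy_1}$ and $Q_{wy_1}$ have length $d$.

Write a homogeneous $f\in P$ as $\sum c_{ij}(y)v^iw^j$.
The $c_{ij}$ are forms of a common degree $m$, and $f$ vanishes after the substitution $y=q(v,w)$.
Moreover, $\init_>(f)=v^iw^j\init_>(c_{ij})$ for the largest monomial $v^iw^j$ that occurs in $f$.

\smallskip
\emph{Step 1: $vw\notin Q_{y_1y_2}$.}
Otherwise there is an $f\in P$ whose largest monomial in $v,w$ is $vw$.
Every $v^iw^j$ occurring in $f$ satisfies $v^{i+j}\le vw<v^{e+1}$, and so $i+j\le e$.
Specializing $y$ to a general point gives a nonzero polynomial of degree at most $e<d$ that vanishes on a general fiber of $q$.
By (a) and B\'ezout's theorem, $\kappa d^2\le\kappa de$, a contradiction.

\smallskip
\emph{Step 2: $w\in Q_{vy_1}$, and in case {\rm(II)} also $v\in Q_{wy_1}$.}
The ideal $Q_{vy_1}$ has length $d$ and is generated by monomials in $w$ and $y_2$.
So it is enough to show that $y_2^{d-1}\notin Q_{vy_1}$.
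Suppose otherwise.
Then there is an $f\in P$ whose largest monomial in $v,w$ is a power $v^n$, and whose coefficient $c=c_{n0}$ satisfies $y_2^d\nmid\init_>(c)$.
All other monomials $v^iw^j$ of $f$ have $i+j<n$.

Substitute $y=q(v,w)$, and then $w=\lambda v$ in case (I) or $w=\lambda$ in case (II), where $\lambda\in\kk$.
The coefficient of $v^{n+dm}$ in the resulting zero polynomial is $c(q(\xi_\lambda))$, where $\xi_\lambda$ is the point $(0:1:\lambda)$, respectively $((0:1),(1:\lambda))$.
Thus $c$ vanishes on the image of the line $a_0=0$.
By (b), $c$ is divisible by a form with initial monomial $y_2^d$, a contradiction.

In case (II), any monomial $v^iw^j<w^n$ has $j<n$.
So the same argument, with the substitution $v=\lambda$ and the line $b_0=0$, gives $v\in Q_{wy_1}$.

\smallskip
\emph{Step 3.}
Embed $A=T_0/\gin_>(P)^{\tp}$ in $M=\bigoplus_Q T_0/Q$, where $Q$ runs over the components above.
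Let $\theta\in M$ have coordinate $vw$ in $T_0/Q_{vw}$ and zero elsewhere.
Since the embedding respects the grading by monomials, $\theta$ could only be the image of $vw$.
So $\theta\notin A$ by Step 1.

For $N\gg0$ we have $y_1^N\theta=y_2^N\theta=0$.
By Step 2, $v^N\theta$ and $w^N\theta$ are the images of $v^{N+1}w$ and $vw^{N+1}$.
Hence $\mathrm H^0_{\mathfrak q}(M/A)\ne0$ for $\mathfrak q=(v,w,y_1,y_2)$.
As $\mathrm H^0_{\mathfrak q}(M)=0$, it follows that $\mathrm H^1_{\mathfrak q}(A)\ne0$.
But $\mathfrak qA$ has height $2$, so $A$ does not satisfy $(S_2)$.
\end{proof}

\begin{example}\label{ex_revlex}
Consider the reverse lexicographic order with $y_2>y_1>y_0>x_2>x_1>x_0$.
On monomials of equal bidegree it compares the $x$-parts first, and $x_0x_2<x_1^2$.
So the proof above applies with $e=2$.
For every $d\ge3$, the prime of Example \ref{ex_graph} therefore has a Cohen-Macaulay $\gin_>(P)^{\tp}$ for the lexicographic order, but not for this one.
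\end{example}

\section{Flag varieties}\label{sect_flag}

\subsection{The reduced degeneration}

\begin{setup}\label{setup_flag}
Let $\kk$ be algebraically closed and $G$ be a connected semisimple group with opposite Borel subgroups $B,B^-$ and Weyl group $W$.
Let $H\supset B$ be a parabolic subgroup.
In $G/B$, the Schubert variety $X_v=\overline{BvB}/B$ has dimension $\ell(v)$, and the opposite one $X^v=\overline{B^-vB}/B$ has codimension $\ell(v)$.
For a simple reflection $s$, let $\pi_s:G/B\to G/H_s$ be the $\PP^1$-bundle given by the corresponding minimal parabolic subgroup $H_s$.
\end{setup}

\begin{theorem}\label{thm_flag}
Assume Setup \ref{setup_flag}, and let $X\subset G/H$ be an irreducible closed subvariety.
Then $\Sigma(X)$ is Cohen-Macaulay, and it is arithmetically Cohen-Macaulay with respect to every ample line bundle on $G/H$.
\end{theorem}

\begin{remark}\label{rem_split}
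Let $Y\subset G/H$ be a reduced union of Schubert varieties.
We use two known consequences of Frobenius splitting, valid in all characteristics (see \cite{Ram} and \cite[\S4]{Brion}).
\begin{enumerate}[\rm (i)]
\item For every globally generated line bundle $\mathcal L$ on $G/H$, the map $\mathrm H^0(G/H,\mathcal L)\to\mathrm H^0(Y,\mathcal L)$ is surjective.
\item If $Y$ is Cohen-Macaulay and equidimensional, then it is arithmetically Cohen-Macaulay with respect to every ample line bundle on $G/H$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem_push}
Let $Y\subset G/B$ be a reduced union of Schubert varieties and $\pi=\pi_s$.
Then $R\pi_*\OO_Y=\OO_{\pi(Y)}$, where $\pi(Y)$ has the reduced structure.
\end{lemma}
\begin{proof}
The fibers of $\pi$ are curves, so $R^i\pi_*\OO_Y=0$ for $i\ge2$, and $R^1\pi_*\OO_Y$ is a quotient of $R^1\pi_*\OO_{G/B}=0$.
Applying Remark \ref{rem_split}(i) to the pullbacks of high powers of an ample line bundle on $G/H_s$ shows that $\OO_{G/H_s}\to\pi_*\OO_Y$ is surjective.
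Its kernel is the ideal of $\pi(Y)$.
\end{proof}

The next lemma is where the irreducibility of $X$ is turned into a property of $\Sigma(X)$.

\begin{lemma}\label{lem_raise}
Let $X\subset G/B$ be an irreducible closed subvariety and $\pi=\pi_s$. Then
$$
\Sigma\big(\pi^{-1}\pi(X)\big)=\pi^{-1}\pi\big(\Sigma(X)\big).
$$
\end{lemma}
\begin{proof}
Put $d=\dim X$ and
$$
\II(X)=\{v\in W\mid gX\cap X^v\ne\emptyset\text{ for all }g\in G\}.
$$
This is a lower set in the Bruhat order.
For fixed $v$ the condition on $g$ is closed, so it suffices to test it for general $g$.
By Kleiman's theorem \cite{Kleiman}, $gX\cap X^v$ is then empty or of pure dimension $d-\ell(v)$.
Hence the elements of $\II(X)$ have length at most $d$.
Those of length $d$ are the $v$ with $[X]\cdot[X^v]>0$, that is, those for which $[X_v]$ occurs in $[X]$.

Suppose that $v\in\II(X)$ and $\ell(v)<d$.
For general $g$, the set $gX\cap X^v$ is projective of positive dimension, so it is not contained in the affine cell $B^-vB/B$.
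It therefore meets $X^{v'}$ for some $v'>v$.
As $G$ is irreducible, a single $v'$ works for all $g$, and $v'\in\II(X)$.
This proves that $\Sigma(X)$ is the union of the cells $BvB/B$ with $v\in\II(X)$.

Finally, $g\,\pi^{-1}\pi(X)$ meets $X^v$ if and only if $gX$ meets $\pi^{-1}\pi(X^v)=X^{\min(v,vs)}$.
Thus the irreducible variety $\pi^{-1}\pi(X)$ satisfies $\II(\pi^{-1}\pi(X))=\II(X)\cup\II(X)s$, which is the assertion.
\end{proof}

The following proof adapts the argument of \cite[\S3]{Brion}.

\begin{proof}[Proof of Theorem \ref{thm_flag}]
Since $\Sigma(X)$ is equidimensional, by Remark \ref{rem_split}(ii) we only need to prove that it is Cohen-Macaulay.
The map $\rho:G/B\to G/H$ is smooth and surjective with irreducible fibers, and $\Sigma(\rho^{-1}X)=\rho^{-1}\Sigma(X)$.
So we may assume that $H=B$.

We use descending induction on $d=\dim X$, the case $X=G/B$ being clear.
Let $Y=\Sigma(X)\ne G/B$, let $\omega_Y^\bullet$ be its dualizing complex, and put $\KK_j=\mathcal H^{-j}(\omega_Y^\bullet)$.
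We must show that $\KK_j=0$ for $j<d$.
Suppose that $\KK_j\ne0$ for some $j<d$.
Its support is closed and $B$-stable, so we can choose an irreducible component of the form $X_v$.
Since $X_v\ne G/B$, there is a simple reflection $s$ with $vs>v$.

Put $\pi=\pi_s$.
Apart from the point $vB$, the fiber of $\pi$ through $vB$ is contained in the cell $BvsB/B$.
This cell is disjoint from $\Supp\KK_j$, because $X_v$ is a component.
Hence
\begin{equation}\label{eq_point}
\pi^{-1}(\pi(vB))\cap\Supp\KK_j=\{vB\}.
\end{equation}

If $\pi^{-1}\pi(X)=X$, then $Y$ is a $\PP^1$-bundle over $\pi(Y)$ by Lemma \ref{lem_raise}.
In that case $\Supp\KK_j$ is a union of fibers of $\pi$, contradicting \eqref{eq_point}.

Otherwise $\pi^{-1}\pi(X)$ is irreducible of dimension $d+1$.
By Lemma \ref{lem_raise} and induction, $\pi(Y)$ is Cohen-Macaulay of pure dimension $d$.
Lemma \ref{lem_push} and Grothendieck duality give $R\pi_*\omega_Y^\bullet\cong\omega^\bullet_{\pi(Y)}$, a complex concentrated in degree $-d$.
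The spectral sequence
$$
R^a\pi_*\KK_b\ \Longrightarrow\ \mathcal H^{a-b}\big(\omega^\bullet_{\pi(Y)}\big)
$$
degenerates, since its terms vanish unless $a\in\{0,1\}$.
Therefore $\pi_*\KK_j=0$.
However, by \eqref{eq_point}, the proper map $\Supp\KK_j\to G/H_s$ is finite over a neighborhood of $\pi(vB)$.
So $\pi_*\KK_j\ne0$, a contradiction.
\end{proof}

\subsection{Multiplicities in a Grassmannian}
Theorem \ref{thm_lex} represents the class of any subvariety of a product of projective spaces by a Borel-fixed Cohen-Macaulay subscheme.
We close by showing that this cannot be done in every flag variety, whatever degeneration is used.

\begin{proposition}\label{prop_grass}
Assume that $\kk$ is algebraically closed and $\operatorname{char}\kk\ne2$.
Let $\Pi_1,\Pi_2\subset\mathrm{Gr}(2,4)$ be the Schubert planes of the lines through a point and of the lines in a plane.
Then $[\Pi_1]+4[\Pi_2]$ is the class of an irreducible surface, but not of a $B$-stable Cohen-Macaulay closed subscheme.
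\end{proposition}
\begin{proof}
The Schubert divisor is a cone over $\PP^1\times\PP^1$, and $\Pi_1,\Pi_2$ are the cones over two lines $L_1,L_2$ from different rulings.
The cone over an irreducible member of $|L_1+4L_2|$ has the required class.

Now let $Y$ be a $B$-stable Cohen-Macaulay subscheme with this class.
Its cycle is $\Pi_1+4\Pi_2$.
We work in the chart of column spans of $\binom{\mathrm{Id}}{M}$, where $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.
There $\Pi_1=V(a,c)$ and $\Pi_2=V(c,d)$.
An upper triangular matrix $\left(\begin{smallmatrix}A&N\\0&D\end{smallmatrix}\right)\in B$ acts by $M\mapsto DM(A+NM)^{-1}$.

The ideal $I\subset\kk[a,b,c,d]$ of $Y$ is stable under the torus.
So it is homogeneous, and it defines an arithmetically Cohen-Macaulay curve of degree $5$ in $\PP^3$.
It contains a nonzero quadric, since otherwise its Artinian reduction would have length at least $1+2+3$.
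By the Lie--Kolchin theorem, it contains a quadric that is an eigenvector for the subgroup of $B$ given by $N=0$.
This subgroup has a dense orbit with complement $V(c\cdot\det M)$.
Hence $\det M\in I$ or $c^2\in I$.

If $\det M\in I$, our curve is a divisor of type $(1,4)$ on a smooth quadric.
Such a divisor is not arithmetically Cohen-Macaulay, because $\mathrm H^1(\PP^1\times\PP^1,\OO(0,-3))\ne0$.

Suppose that $c^2\in I$.
Differentiating the action along the lower left entry of $N$ shows that $I$ is stable under the derivation $\partial$ given by
$$
\partial a=ab,\qquad\partial b=b^2,\qquad\partial c=ad,\qquad\partial d=bd.
$$
We have $\partial(c^2)=2acd$ and $\partial(acd)=a^2d^2+2abcd$.
Thus $c^2$, $acd$ and $a^2d^2$ all belong to $I$.
After localizing at $(c,d)$, the ideal $I$ contains $(c,d)^2$.
So $Y$ has multiplicity at most $3$ along $\Pi_2$, a contradiction.
\end{proof}

\end{document}
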